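\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\om}{\omega}
\newcommand{\emp}{\emptyset}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\FIP}{F\mathsf{IP}}
\newcommand{\DIP}[1]{\overline{D}_{#1}\mathsf{IP}}
\newcommand{\GEN}{1\text{-}\mathsf{GEN}}
\newcommand{\MC}{\mathsf{MC}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\gW}{\mathrm{gW}}
\newcommand{\BB}{\mathbf{B}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\out}{out}

\title{The uniform strength of the intersection principles}
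\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dzhafarov and Mummert constructed a computable family of sets whose maximal pairwise intersecting subfamilies all have hyperimmune degree. By work of Cholak, Downey, and Igusa and of Cintioli, such subfamilies can be made to compute $1$-generic sets, by one of infinitely many procedures, and the intersection principles $\DIP{n}$ and $\FIP$ are all equivalent over $\RCA$. We determine exactly how much nonuniformity these equivalences require. Two procedures always suffice. With one procedure, the hierarchy is strict at every level:
$\DIP{2}<_\W\DIP{3}<_\W\cdots<_\W\FIP<_\W\GEN$.
None of these reductions can be reversed by any finite number of successive applications of the weaker principle, even relative to an oracle.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

One classical form of the axiom of choice says that every family of sets has a maximal subfamily with the finite intersection property. For each $n\geq 2$ there is another, in which only the intersections of $n$ sets are required to be nonempty~\cite{RR}. Dzhafarov and Mummert~\cite{DM10,DM13} introduced the countable versions of these statements, $\FIP$ and $\DIP{n}$. Their central construction~\cite[Theorem~3.13]{DM10} produces a computable instance of $\DIP{2}$ all of whose solutions have hyperimmune degree. They also obtained the implications
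\[
\FIP\to\cdots\to\DIP{3}\to\DIP{2}
\]
over $\RCA$, and asked whether these reverse~\cite[Question~5.1]{DM10}.

Later work tied the principles to Cohen genericity. Diamondstone, Downey, Greenberg, and Turetsky~\cite{DDGT} showed that a $1$-generic set computes solutions to all computable instances. Cholak, Downey, and Igusa~\cite{CDI} proved the converse, replacing ``has hyperimmune degree'' by ``computes a $1$-generic set'' in the theorem above. They deduced that $\FIP$ is equivalent over $\RCA$ to the principle $\GEN$ asserting the existence of $1$-generic sets, and that $\DIP{2}$ is as well if $\Sigma^0_2$ induction is assumed. Cintioli~\cite{CinRCA} recently removed that assumption, so the hierarchy collapses over $\RCA$.

These proofs are not uniform. They give an infinite list of Turing functionals, one of which turns a given solution into a generic set. Some nonuniformity is needed at the top of the hierarchy: answering~\cite[Question~9.10.25]{DMbook}, Cintioli~\cite{CinW} showed that $\GEN$ is not Weihrauch reducible to $\FIP$. This leaves open how many functionals are needed, whether repeated applications of a principle can replace them, and whether the intersection principles are uniformly equivalent to one another. We settle all three points. Our first result shortens the infinite list to two.

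\begin{thm}\label{T:two}
There are Turing functionals $\Lambda,\Gamma_0,\Gamma_1$ such that the following holds for every $Z$, provably in $\RCA$. The sequence $\Lambda(Z)$ is a nontrivial family of sets, and if $B$ is any maximal subfamily of it with the $\overline{D}_2$ intersection property, then $\Gamma_0(Z,B)$ and $\Gamma_1(Z,B)$ are total and at least one of them is $1$-generic relative to~$Z$.
\end{thm}

Our main result is that the remaining choice between two functionals cannot be avoided at any level. Thus the uniform version of the question of Dzhafarov and Mummert has a negative answer for every~$n$.

\begin{thm}\label{T:main}
We have
\[
\DIP{2}<_\W\DIP{3}<_\W\DIP{4}<_\W\cdots<_\W\FIP<_\W\GEN.
\]
Moreover, no problem in this chain is generalized Weihrauch reducible to an earlier one, even relative to an oracle.
\end{thm}

Of the separations in Theorem~\ref{T:main}, to our knowledge only $\GEN\nleq_\W\FIP$ was known, and only for a single application of $\FIP$.

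In Section~\ref{S:cliques} we restate the principles as problems about cliques and obtain the reductions in the chain. Theorem~\ref{T:two} is proved in Section~\ref{S:two}, and the separations in Section~\ref{S:sep}. We first fix terminology, referring to Simpson~\cite{Simpson} for $\RCA$ and to~\cite{DMbook} for reductions between problems.

\subsection{Problems and reducibilities}

A \emph{problem} is a set of instances, each with a nonempty set of solutions. The instances of $\GEN$ are all $Z\in\om^\om$, and the solutions to $Z$ are the sets $G$ that are \emph{$1$-generic relative to $Z$}. This means that for every $Z$-c.e.\ set $W$ of binary strings, some initial segment of $G$ either belongs to $W$ or has no extension in~$W$.

We write $\mathsf{P}\leq_\W\mathsf{Q}$ if there are Turing functionals $\Phi$ and $\Psi$ such that for each instance $X$ of $\mathsf{P}$, $\Phi(X)$ is an instance of $\mathsf{Q}$, and $\Psi(X,Y)$ is a solution to $X$ for each solution $Y$ to $\Phi(X)$.

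\emph{Generalized Weihrauch reducibility}, $\leq_\gW$, was defined by Hirschfeldt and Jockusch~\cite{HJ} using a game. Player~I presents an instance of $\mathsf{P}$. In each round, Player~II presents an instance of $\mathsf{Q}$ and Player~I answers with a solution to it. Player~II wins by stopping after finitely many rounds and presenting a solution to the original instance. Then $\mathsf{P}\leq_\gW\mathsf{Q}$ means that Player~II has a winning strategy whose moves, including the decision to stop, are computed by a Turing functional from the moves of Player~I. The number of rounds may depend on the play. This relation is transitive and is implied by $\leq_\W$. We say it holds \emph{relative to an oracle} if the functional may also consult a fixed set.

We write $\preceq$ for the initial segment relation, and $[\sigma]$ for the set of finite binary strings extending~$\sigma$.

\section{Intersection properties and cliques}\label{S:cliques}

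We use the conventions of~\cite{DM10}.

\begin{defn}
A \emph{family} is a sequence $A=\langle A_i:i\in\om\rangle$ of subsets of $\om$, and is \emph{nontrivial} if some $A_i$ is nonempty. A \emph{subfamily} of $A$ is a family each of whose members equals a member of $A$. A family has the \emph{$\overline{D}_n$ intersection property} if any $n$ distinct sets in it have a common element, and the \emph{$F$ intersection property} if this holds for all $n\geq2$. The instances of $\DIP{n}$ and $\FIP$ are the nontrivial families. The solutions are the subfamilies that have the relevant property and are maximal such under inclusion.
\end{defn}

All that matters about a family is which of its finite subfamilies have a common element, and this information can be enumerated. It is convenient to work with the enumeration directly.

\begin{defn}
A \emph{listing} is a finite or infinite sequence of finite subsets of $\om$; its terms are said to be \emph{listed}. For $2\leq n\leq\infty$, a set $C\subseteq\om$ is an \emph{$n$-clique} of a listing if every nonempty finite subset of $C$ with at most $n$ elements is listed. An \emph{enumeration} of $C$ is a sequence $f$ of numbers and pause symbols $\#$ such that the set $\ran f$ of numbers in $f$ is $C$. We consider the following problem.

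\smallskip
\noindent($\MC_n$) Given an infinite listing, find an infinite sequence enumerating a maximal $n$-clique of it.
\end{defn}

Every $n$-clique is contained in a maximal one, and is itself maximal exactly when no single number can be added to it.

\begin{prop}\label{P:equiv}
We have $\FIP\equiv_\W\MC_\infty$, and $\DIP{n}\equiv_\W\MC_n$ for $2\leq n<\infty$.
\end{prop}

\begin{proof}
Given a nontrivial family $A$, compute a listing $K$ of the finite sets $E$ with $\bigcap_{i\in E}A_i\neq\emp$. A maximal $\infty$-clique of $K$ is nonempty and indexes a solution to $\FIP$.

For finite $n$, we must allow for small subfamilies that have the property vacuously. Search successively for indices $i_1,\ldots,i_{n-1}$ of distinct sets, and then for an index $i_n$ of a further set such that all $n$ have a common element. Meanwhile, output the sets found so far, with repetitions, and list only $\emp$. If the search never ends, the sets found form a solution. If it ends with $I=\{i_1,\ldots,i_n\}$, begin listing all $E$ such that $E\cup I$ is an $n$-clique of $K$. The answer enumerates a maximal $n$-clique $C\supseteq I$ of $K$, and we output the sets it indexes. They have the $\overline{D}_n$ intersection property. Suppose the property survives the addition of $A_v$. Any collection of at most $n$ sets with indices in $C\cup\{v\}$ can be completed to exactly $n$ distinct sets using $I$. Hence $C\cup\{v\}$ is an $n$-clique, and $v\in C$.

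For the converses, let a listing $X$ be given. We will specify an $X$-c.e.\ collection of \emph{good} finite sets of indices. Let $A_i$ consist of $2i$ and all $2\langle E,t\rangle+1$ such that $i\in E$ and $E$ is seen to be good by stage $t$. These sets are distinct, and each reveals its index. Two or more of them have a common element exactly when their indices lie in one good set.

For $n=\infty$, assume $X(0)=\emp$. Give the index $s$ the label $v$ if $X(s)=\{v\}$, and no label if $X(s)$ is not a singleton. Call $E$ good if its labels form an $\infty$-clique. Every solution contains $A_0$, and it follows that its labels form a maximal $\infty$-clique.

For finite $n$, the indices are the pairs $(j,v)$ with $j\in\om$ and $v\in\om\cup\{*\}$; we call $j$ the level. Call $E$ good if $|E|=n$ and $\{v\in\om:(j,v)\in E\}$ is an $n$-clique of $X$, where $j$ is the highest level in $E$. The index set $C$ of a solution is infinite, since otherwise we could add $(j,*)$ for large $j$. Find $n-1$ members of $C$ and a number $j$ above their levels. For $j'\geq j$, the set $C_{j'}=\{v\in\om:(j',v)\in C\}$ is an $n$-clique, as we see by completing its small subsets to $n$-element sets with these members. If $C_j\cup\{v\}$ is an $n$-clique, then every $n$-element subset of $C\cup\{(j,v)\}$ is good, so $v\in C_j$. We therefore enumerate~$C_j$.
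\end{proof}

The next proposition is the uniform content of implications from~\cite{DM10} and~\cite{DDGT}.

\begin{prop}\label{P:chain}
If $2\leq n\leq m\leq\infty$, then $\MC_n\leq_\W\MC_m\leq_\W\GEN$.
\end{prop}

\begin{proof}
Given $X$, list its finite $n$-cliques. The $m$-cliques of the new listing are exactly the $n$-cliques of $X$, which gives the first reduction.

For the second, let $G$ be $1$-generic relative to $X$, and start with $C_0=\emp$. At step $s=\langle v,t\rangle$, let $C_{s+1}=C_s\cup\{v\}$ if $G(s)=1$ and this set is an $m$-clique of $X\res t$. Otherwise let $C_{s+1}=C_s$. If $v$ is never added, then by genericity there is an $s$ such that no extension of $G\res s$ causes it to be added. Then $C_s\cup\{v\}$ is not an $m$-clique of $X$, since otherwise a suitable number of zeros followed by a one would add $v$. So $\bigcup_sC_s$ is maximal.
\end{proof}

\section{Two functionals}\label{S:two}

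In this section we work in $\RCA$ with a fixed parameter $Z$. All constructions are uniform in~$Z$.

Let $V_e$ be the set of strings $\tau$ such that an initial segment of $\tau$ enters the $e$th $Z$-c.e.\ set within $|\tau|$ steps. These sets are uniformly $Z$-computable and closed under extension. Say that $\sigma$ \emph{decides} $e$ if it belongs to $V_e$ or has no extension in $V_e$. Then $G$ is $1$-generic relative to $Z$ exactly when each $e$ is decided by an initial segment of~$G$.

Let $h_t(l)$ be the least $s$ such that, for all $e\leq l$ and all $\sigma$ of length $l$, if $\sigma$ has an extension in $V_e$ of length at most $t$, then it has one of length at most $s$. This is nondecreasing in $t$. By bounded $\Sigma^0_1$ comprehension it has a final value $h(l)$ for each $l$. We do not assume that $h$ exists as a function.

The following lemma is a standard argument, due to Jockusch and Posner~\cite{JP} and refined by Downey, Jockusch, and Stob~\cite{DJS}.

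\begin{lem}\label{L:escape}
There is a total functional $\Delta$ such that if $g(l)\geq h(l)$ for arbitrarily large $l$, then $\Delta(Z,g)$ is $1$-generic relative to~$Z$.
\end{lem}

\begin{proof}
Increasing $g$, we may assume it is nondecreasing. We define $G=\Delta(Z,g)$ one bit at a time. At step $l$, choose the least $i\leq l$ such that $G\res l$ is not in $V_i$ but has an extension in $V_i$ of length at most $g(l)$. Let $\rho$ be the length-lexicographically least such extension, and set $G(l)=\rho(l)$. If there is no such $i$, set $G(l)=0$.

Fix $e$. By bounded $\Sigma^0_1$ comprehension there is an $l_0\geq e$ such that each $V_i$, $i\leq e$, that contains an initial segment of $G$ contains $G\res l_0$. No $i\leq e$ is chosen at a step $l\geq l_0$. Otherwise, the least such $i$ would continue to be chosen, with the same $\rho$, until $G$ extended $\rho$, contrary to the choice of $l_0$. Now take $l\geq l_0$ with $g(l)\geq h(l)$. If $G\res l$ did not decide $e$, some $i\leq e$ would be chosen at step~$l$.
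\end{proof}

Our family is a modification of that of Cintioli~\cite{CinRCA}, which in turn builds on~\cite{CDI}. Claims~\ref{C:nest} and~\ref{C:path} below, and the choice of the least index in Claim~\ref{C:dom}, follow his argument. In those constructions a solution determines a path $G$, and if $G$ is not generic then one column of the solution enumerates the complement of $Z'$. We cannot recognize that column, and a search in a wrong column need not halt. This is why one functional is needed for each column.

The new idea is to index the sets in a column by guesses at the values of $h$. Larger guesses give larger sets. Consequently, once any member of a column has entered the solution, the column supplies a guess at every value of $h$. Since overestimating $h$ does no harm, a single functional can take the maximum over all columns seen so far.

\begin{proof}[Proof of Theorem~\ref{T:two}]
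\emph{Construction.}
Let $t(l,s)$ be the least $t$ with $h_t(l)>s$, and let $t(l,s)=\infty$ if $s\geq h(l)$. The relation $t<t(l,s)$ is $Z$-computable. For a string $\nu$ and numbers $e,l,s$, let $S(\nu,e,l,s)$ be the set of $\tau\succeq\nu$ such that either
\begin{itemize}
\item for some $i<e$, we have $\nu\notin V_i$ and $\tau\in V_i$; or
\item $\nu\notin V_e$, and $\tau$ has an initial segment in $V_e$ of length less than $t(l,s)$.
\end{itemize}
For $s\geq h(l)$ this set does not depend on $l$ or $s$, and we denote it by $S(\nu,e)$. It includes every $S(\nu,e,l',s')$.

A \emph{name} $c$ is either a string $\sigma$, with \emph{stem} $\sigma$ and $S_c=[\sigma]$, or a quadruple $(\nu,e,l,s)$ with $S(\nu,e,l,s)\neq\emp$, with stem $\nu$ and $S_c=S(\nu,e,l,s)$. Each $S_c$ is closed under extension. Enumerate the names without repetition as $c_0,c_1,\ldots$, identify strings with their codes, and let $\Lambda(Z)$ be the family
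\[
A_j=\{2j\}\cup\{2\tau+1:\tau\in S_{c_j}\}.
\]

\medskip
\noindent\emph{Verification.}
Let $B$ be a maximal subfamily with the $\overline{D}_2$ intersection property. Call $c_j$ \emph{selected} if $A_j$ is in $B$. From $B$ we can enumerate the selected names. By maximality, $c$ is selected if and only if $S_c$ meets $S_{c'}$ for every selected~$c'$.

\begin{claim}\label{C:nest}
If $\mu$ extends the stems of $c$ and $c'$, then $S_c\cap[\mu]$ and $S_{c'}\cap[\mu]$ are comparable under inclusion.
\end{claim}

\begin{proof}
If $\mu\in S_c$, then $S_c\cap[\mu]=[\mu]$. Otherwise $c$ is a quadruple $(\nu,e,l,s)$, and we show that $S_c\cap[\mu]=S(\mu,e,l,s)$. For $i<e$ we have $\nu\in V_i$ if and only if $\mu\in V_i$, so the first clauses of the two definitions agree on $[\mu]$. So do the second clauses, unless $\nu\notin V_e$ and $\mu\in V_e$. In that case the shortest initial segment of $\mu$ in $V_e$ has length at least $t(l,s)$, so no extension of $\mu$ satisfies either second clause. Finally, the sets $S(\mu,e,l,s)$ increase with the pair $(e,t(l,s))$ in the lexicographic order.
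\end{proof}

\begin{claim}\label{C:path}
The selected strings are the initial segments of a set $G$, and a name $c$ is selected if and only if $S_c$ meets $[G\res t]$ for every~$t$.
\end{claim}

\begin{proof}
The empty string is selected, and selected strings are comparable. Suppose $\sigma$ is selected but neither $\sigma0$ nor $\sigma1$ is. Then there are selected names whose sets $S_0$ and $S_1$ miss $[\sigma0]$ and $[\sigma1]$ respectively. Their stems and $\sigma$ are pairwise comparable; let $\mu$ be the longest of the three. Both $S_0$ and $S_1$ meet $[\mu]$, so by Claim~\ref{C:nest} they have a common element extending $\sigma$. Being closed under extension, $S_0\cap S_1$ then meets $[\sigma0]$ or $[\sigma1]$, a contradiction. By $\Sigma^0_1$ induction there is a selected string of every length, which gives~$G$.

The set of a selected name must meet every $[G\res t]$. Conversely, suppose $S_c$ does so, and let $c'$ be selected. A long enough $\mu\prec G$ extends both stems, and both $S_c$ and $S_{c'}$ meet $[\mu]$. By Claim~\ref{C:nest} they meet each other, so $c$ is selected.
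\end{proof}

We next define a function $g$. Given $l$, consider each quadruple $(\nu,e,l',s')$ among the names of $B_0,\ldots,B_l$. For each, search through $B$ until a name of the form $(\nu,e,l,s)$ appears. Let $g(l)$ be the largest $s$ so obtained, or $0$ if there are no such quadruples.

\begin{claim}\label{C:dom}
The function $g$ is total. If $G$ is not $1$-generic relative to $Z$, then $g(l)\geq h(l)$ for all sufficiently large~$l$.
\end{claim}

\begin{proof}
If $(\nu,e,l',s')$ is selected, then so is $(\nu,e,l,h(l))$, whose set is at least as large. Hence all the searches halt.

Suppose no initial segment of $G$ decides $a$. Choose $\nu\prec G$ so long that each $V_i$, $i\leq a$, that contains an initial segment of $G$ contains $\nu$. Then $S(\nu,a)$ meets every $[G\res t]$, so $(\nu,a,0,h(0))$ is selected. By the $\Sigma^0_1$ least number principle, there is a least $e\leq a$ such that $(\nu,e,0,h(0))$ is selected. If $e>0$, then $S(\nu,e-1)$ misses some $[G\res t]$. So in any case there is a $\mu$ with $\nu\preceq\mu\prec G$ that has no extension in any $V_i$ with $i<e$ and $\nu\notin V_i$.

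Now let $s<h(l)$, and lengthen $\mu$ along $G$ so that $|\mu|\geq t(l,s)$. If an extension of $\mu$ lay in $S(\nu,e,l,s)$, it would do so by the second clause. Then $\nu\notin V_e$, although $V_e$ contains an initial segment of $\mu$, contrary to the choice of $\nu$. So $(\nu,e,l,s)$ is not selected. It follows that $g(l)\geq h(l)$ as soon as $(\nu,e,0,h(0))$ is among the names of $B_0,\ldots,B_l$.
\end{proof}

Let $\Gamma_0(Z,B)=G$ and $\Gamma_1(Z,B)=\Delta(Z,g)$. Claim~\ref{C:dom} and Lemma~\ref{L:escape} complete the proof.
\end{proof}

\section{Non-reducibility results}\label{S:sep}

We now work in ordinary mathematics. Functionals in this section may use a fixed oracle.

\subsection{Reductions in finitely many rounds}

Let $\mathsf{P}$ be $\GEN$ or some $\MC_m$, and let $2\leq n\leq\infty$.

\begin{defn}
A \emph{$k$-round reduction} of $\mathsf{P}$ to $\MC_n$ consists of functionals $\Phi_1,\ldots,\Phi_k,\Psi$ with the following properties. If $X$ is an instance of $\mathsf{P}$ and $f_j$ is a solution to $X_j$ for each $j<i$, then $X_i=\Phi_i(X,f_1,\ldots,f_{i-1})$ is an infinite listing. If $f_i$ is a solution to $X_i$ for all $i\leq k$, we call $(X,f_1,\ldots,f_k)$ a \emph{run}, and require that $\Psi(X,f_1,\ldots,f_k)$ be a solution to~$X$.
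\end{defn}

On finite arguments $(x,p_1,\ldots)$, a functional returns the finite initial segment of its output that is determined in $|x|$ steps. This is monotone in each argument. A \emph{position} is a tuple $\pi=(x,p_1,\ldots,p_k)$ of finite sequences such that each $\ran p_i$ is an $n$-clique of $\Phi_i(x,p_1,\ldots,p_{i-1})$. Tuples are ordered by coordinatewise extension. A position extends to a run with any prescribed instance $X\succ x$. Also, any finite part of a run lies within a position that is an initial segment of the run: choose the lengths starting from the last coordinate.

The position $\pi$ \emph{admits $y$ in round $i$} if $\ran p_i\cup\{y\}$ is an $n$-clique of $\Phi_i(x,p_1,\ldots,p_{i-1})$. Appending $y$ to $p_i$ then gives another position.

For $k\geq1$, we write a position as $(\beta,p)$ and a run as $(\BB,f)$, separating the last coordinate. We call $\beta$ a \emph{base} and $\BB$ a \emph{complete base}. The first coordinates of $\beta,\beta',\beta'',\BB$ are always denoted by $x,x',x'',X$. We write $\out(\pi)$ for the output of $\Psi$ at $\pi$. This is a binary string if $\mathsf{P}=\GEN$, and is the set of numbers enumerated so far if $\mathsf{P}=\MC_m$. The expressions $\out(\BB,q)$, for finite $q$, and $\out(\BB,f)$ denote the corresponding unions.

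\begin{lem}\label{L:limit}
Let $(X,f_1,\ldots,f_k)$ be a tuple of infinite sequences that is the union of an increasing sequence of positions. Suppose that for each $i\leq k$ and each $y\notin\ran f_i$, there is a position $(\beta',p')$ that is an initial segment of this tuple and has the following property: no position $(\beta'',p')$ with $\beta''\succeq\beta'$ and $x''\prec X$ admits $y$ in round $i$. Then the tuple is a run. The same holds for bases and complete bases, with $i<k$.
\end{lem}

\begin{proof}
Assume inductively that $f_1,\ldots,f_{i-1}$ are solutions. Then $X_i$ is defined and $\ran f_i$ is an $n$-clique of it. Suppose some $y\notin\ran f_i$ could be added to this clique. Take $(\beta',p')$ as in the hypothesis, and lengthen its coordinates before the $i$th answer along $X,f_1,\ldots,f_{i-1}$. Eventually we reach a position that admits $y$ in round $i$, a contradiction.
\end{proof}

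Given a position $\pi$ and an instance extending $x$, we can arrange that only runs extending $\pi$ occur. In round $i$, present a listing of the finite sets $E$ such that $E\cup\ran p_i$ is an $n$-clique of $X_i$, and put $p_i$ in front of the answer. This works because the maximal $n$-cliques of the new listing are exactly those of $X_i$ that include $\ran p_i$. We call this \emph{restricting to $\pi$}; we restrict to a base in the same way.

\begin{lem}\label{L:rounds}
If $\mathsf{P}\leq_\gW\MC_n$ relative to an oracle, then for some $k$ and some finite $x$ there is a $k$-round reduction that is correct on all instances extending~$x$.
\end{lem}

\begin{proof}
Fix one play according to the winning strategy, and let it last $k$ rounds. The $k+1$ decisions on whether to stop depend on a finite part of the play, which lies within a position $\pi$ for the functionals giving the strategy's moves. All plays extending $\pi$ therefore last exactly $k$ rounds. Restrict to~$\pi$.
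\end{proof}

\subsection{Genericity}

We begin with the easier separation, which illustrates a device used throughout. Suppose the output depends on the order in which a clique is enumerated. Then we can enumerate the clique in one order while keeping another in reserve, and switch to the reserve if the reduction offers a further element. The observation that an output independent of the order is computable, used at the start of the proof, is due in the one-round case to Cintioli~\cite{CinW}.

\begin{thm}\label{T:gen}
We have $\GEN\nleq_\gW\MC_\infty$, relative to any oracle.
\end{thm}

\begin{proof}
Call an extension of $x$ \emph{quiet} if it appends only even numbers. Every $Z$ is uniformly Turing equivalent to the quiet extension of $x$ by $2Z(0),2Z(1),\ldots$. So a reduction that is correct on the quiet extensions of $x$ yields one that is correct everywhere. If the theorem fails, then by Lemma~\ref{L:rounds} there is a least $k$ for which a $k$-round reduction exists. We have $k\geq1$, as we see by considering an instance that computes the oracle.

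We claim that every position $(\beta,p)$ has a \emph{split}. By this we mean a position $(\beta',p')\succeq(\beta,p)$, with $x'$ a quiet extension of $x$, together with a sequence $q\succeq p$, such that $\ran q\subseteq\ran p'$ and the strings $\out(\beta',q)$ and $\out(\beta',p')$ are incomparable.

Suppose $(\beta,p)$ has no split, and let $\BB\succ\beta$ be a complete base with $X$ a quiet extension of $x$. From $\BB$ we can compute $p=q_0\preceq q_1\preceq\cdots$ such that $\ran q_s$ is an $\infty$-clique of $X_k$ and $\out(\BB,q_s)$ has length at least $s$. Each search succeeds because $q_s$ extends to a solution. Let $f\succ p$ enumerate a maximal clique including every $\ran q_s$. Since there is no split, each $\out(\BB,q_s)$ is an initial segment of $\out(\BB,f)$. Thus $\out(\BB,f)$ is computed uniformly from $\BB$ alone. Restricting to $\beta$ gives a $(k-1)$-round reduction, a contradiction.

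\medskip
\noindent\emph{Construction.}
Let $W(x)$ be the set of strings whose code $c$ satisfies $2c+1\in\ran x$. We build an increasing sequence of positions and a growing finite set $N$ of strings, starting with both empty. The current output will always be incomparable with all members of $W(x)\cup N$. Each stage deals with one pair $(i,y)$, where $1\leq i\leq k$.

\emph{Step 1.} Take a split of the current position. Pass to $(\beta',p')$, and put $\out(\beta',q)$ into $W$ by appending the appropriate odd number.

\emph{Step 2.} Take a split of the resulting position, again denoted by $(\beta',p')$ and $q$, and let $\rho=\out(\beta',q)$. Ask whether there is a base $\beta''\succeq\beta'$ such that $(\beta'',p')$ admits $y$ in round $i$ and every string in $W(x'')-W(x')$ is incomparable with all members of $N\cup\{\rho\}$. If so, $(\beta'',q)$ also admits $y$ in round $i$; pass to it and append $y$ in that round. If not, pass to $(\beta',p')$ and put $\rho$ into $N$. Finally, append $0$ to the instance and $\#$ to each answer.

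\medskip
\noindent\emph{Verification.}
Both steps preserve the condition on the output. A string put into $W$ is incomparable with all strings then in $N$; in Step~1 this is because it extends the current output. So a negative answer in Step~2 supplies the hypothesis of Lemma~\ref{L:limit}, and the limit is a run. Its output has no initial segment in the $X$-c.e.\ set $W(X)$. But by Step~1, each of its initial segments has an extension in $W(X)$. So it is not $1$-generic relative to $X$, a contradiction.
\end{proof}

\subsection{Independence of order}

The rest of the section is devoted to the following theorem.

\begin{thm}\label{T:sep}
For $2\leq n<\infty$ we have $\MC_{n+1}\nleq_\gW\MC_n$, relative to any oracle.
\end{thm}

The proof has two parts. First we modify a supposed reduction so that its output does not depend on the order of the last answer. Each number in the output is then caused by a finite subset of the last clique. Second, we find $n+1$ numbers that are never listed together, with causes any $n$ of which form an $n$-clique. All $n+1$ causes then form an $n$-clique, and the reduction makes an error.

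Fix $n$, and put $m=n+1$. From now on, a \emph{clique} of the instance $x$ or $X$ means an $m$-clique. A number is \emph{old} at a finite listing $x$ if it belongs to a term of $x$, and is \emph{new} otherwise.

\begin{defn}
Let $F$ be a clique of a finite listing $x$. Then $F$ \emph{blocks} $v$ at $x$ if $F\cup\{v\}$ is not a clique of $x$. An \emph{$F$-extension} of $x$ is a finite or infinite extension in which every nonempty added term contains a new number and contains no old number blocked by $F$. Here ``new'', ``old'', and ``blocked'' all refer to~$x$.
\end{defn}

\begin{lem}\label{L:ext}
Let $F$ be a clique of a finite listing $x$.
\begin{enumerate}
\item A clique $F'\supseteq F$ of an $F$-extension of $x$ contains no old number blocked by~$F$.
\item There is an infinite $F$-extension of $x$ in which every maximal clique $F'\supseteq F$ contains all new numbers.
\item From any infinite listing $Z$ we can uniformly compute an $F$-extension $x*Z$ of $x$ with the following property. For each maximal clique $F'\supseteq F$ of $x*Z$, the set $\iota^{-1}(F')$ is a maximal clique of $Z$, where $\iota$ is the increasing enumeration of the new numbers.
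\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because no further nonempty set of old numbers is listed. For (2), list every set that the definition permits. By (1), any new number can then be added to $F'$. For (3), list the sets $\iota(E)\cup D$, where $E$ is a nonempty term of $Z$ and $D$ is a possibly empty set of old numbers not blocked by $F$, padding with $\emp$ as necessary. Then $\iota^{-1}(F')$ is a clique of $Z$. If $v$ can be added to it, then by (1) we can add $\iota(v)$ to~$F'$.
\end{proof}

Assume Theorem~\ref{T:sep} fails. By Lemma~\ref{L:rounds} and Lemma~\ref{L:ext}\,(3) with $F=\emp$, there is a $k$-round reduction of $\MC_m$ to $\MC_n$ for some $k\geq1$. Fix the least such $k\geq 1$.

For every position $\pi$, the set $\out(\pi)$ is a clique of $x$, since $\pi$ extends to a run in which nothing further is listed except $\emp$. In particular, its elements are old. By Lemma~\ref{L:ext}\,(2), we can bring any new number into the output by passing to a longer position whose listing is an $\out(\pi)$-extension of~$x$.

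Both constructions below are directed at a single number $u$, and we describe their common features now. At each moment we have a finite listing at which $u$ is old, and a finite collection $N$ of \emph{withheld} sets. Each withheld set contains $u$, consists of old numbers, and is unlisted. Sets never leave $N$. An extension of the current listing is \emph{legal} if every nonempty added term contains $u$ or a new number, and is not in $N$. We make only legal extensions. Consequently,
\begin{equation}\label{E:persist}
\text{an unlisted nonempty set of old numbers other than $u$ stays unlisted.}
\end{equation}
A clique $F$ of the current listing is \emph{safe} if
\begin{itemize}
\item $F$ blocks $u$, so that in particular $u\notin F$; and
\item for each $E\in N$, the set $F\cup(E-\{u\})$ is not a clique.
\end{itemize}
By~\eqref{E:persist}, the second condition, once true for a given $E$, remains true for $F$ and its supersets. Thus
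\begin{equation}\label{E:safe}
\begin{gathered}
\text{if $F$ is safe at a moment when $E\in N$, then no clique}\\
\text{of the final listing includes both $F$ and $E-\{u\}$.}
\end{gathered}
\end{equation}

\begin{lem}\label{L:order}
There is a $k$-round reduction of $\MC_m$ to $\MC_n$ for which the set $\out(\BB,f)$ depends only on $\BB$ and $\ran f$.
\end{lem}

\begin{proof}
Start with any $k$-round reduction. Call a position $\pi=(\beta,p)$ \emph{stable} if the following holds. Whenever $(\BB,f)\succ\pi$ is a run with $X$ an $\out(\pi)$-extension of $x$, and $q\succeq p$ is a finite sequence with $\ran q\subseteq\ran f$, every member of $\out(\BB,q)$ that is new at $x$ belongs to $\out(\BB,f)$.

If $\pi$ is stable, then two such runs with the same $\BB$ and the same $\ran f$ output the same new numbers. We obtain the required reduction by applying Lemma~\ref{L:ext}\,(3) with $F=\out(\pi)$ and restricting to $\pi$. So suppose that no position is stable. We build a run whose output is not maximal.

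\medskip
\noindent\emph{Construction.}
Begin with a position whose output is nonempty. Choose a new number $u$, list $\{u\}$, and let $N=\emp$. The output is now safe, and we keep it so. At stage $s$, let $(i,y)$ be the $s$th pair with $1\leq i\leq k$, and let $D$ be the $s$th finite set containing~$u$.

\emph{Step 1.} Let $(\BB,f)$, $q$, and a new number $a\in\out(\BB,q)-\out(\BB,f)$ witness that the current position $\pi$ is not stable. Since $\out(\BB,f)$ is maximal, $\out(\BB,f)\cup\{a\}$ is not a clique of $X$. Hence there is a position $(\beta',p')$ between $\pi$ and $(\BB,f)$ such that
\[
\ran q\subseteq\ran p',\qquad a\in\out(\beta',q),\qquad\out(\beta',p')\text{ blocks }a\text{ at }x'.
\]
The listing $x'$ is an $\out(\pi)$-extension, so it is legal and lists no further set containing $u$. In particular it does not list $\{a,u\}$.

Ask whether there is a base $\beta''\succeq\beta'$ such that $x''$ is a legal extension of $x'$, the set $\{a,u\}$ is not listed in $x''$, and $(\beta'',p')$ admits $y$ in round $i$. If so, pass to $(\beta'',q)$ and append $y$ in round $i$. The output contains $a$, so it blocks $u$ and is still safe. If not, pass to $(\beta',p')$ and put $\{a,u\}$ into $N$. The output blocks both $u$ and $a$, so again it is safe.

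\emph{Step 2.} With $F$ the current output, bring a new number $v\notin D$ into the output by an $F$-extension. This leaves $\{u,v\}$ unlisted. Now list $D$, unless $D\in N$. The output still blocks $u$. Finally, append $\emp$ to the listing and $\#$ to each answer.

\medskip
\noindent\emph{Verification.}
After a negative answer in Step~1, all later listings are legal extensions of $x'$ that omit $\{a,u\}$. So the limit is a run, by Lemma~\ref{L:limit}. Its output $F'$ is a maximal clique of $X$, and $u\notin F'$ because the output was always safe. By~\eqref{E:safe}, no subset of $F'\cup\{u\}$ is ever withheld. So by Step~2, every finite subset of $F'\cup\{u\}$ containing $u$ is listed. Hence $F'\cup\{u\}$ is a clique, a contradiction.
\end{proof}

\subsection{Configurations}

Fix a reduction as in Lemma~\ref{L:order}. A finite set $P$ is \emph{admissible} at a base $\beta$ if it is an $n$-clique of $\Phi_k(\beta)$. In this case, let
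\[
\lambda(\beta,P)=\bigcup\{\out(\beta,q):\ran q\subseteq P\}.
\]
For a complete base $\BB$ and an $n$-clique $C$ of $\Phi_k(\BB)$, let $\lambda(\BB,C)$ be the union of the sets $\lambda(\beta,P)$ with $\beta\prec\BB$ and $P\subseteq C$. Both operations are monotone.

If $C$ is maximal, every finite $q$ with $\ran q\subseteq C$ extends to an enumeration of $C$. By Lemma~\ref{L:order}, $\lambda(\BB,C)$ is then the common output of all these enumerations, and so is a maximal clique of $X$. It follows that $\lambda(\BB,C)$ is a clique of $X$ for every $C$. Extending $x$ by empty sets, we also see that $\lambda(\beta,P)$ is a clique of~$x$.

A \emph{$P$-extension} of $\beta$ is a base $\beta'\succeq\beta$ such that $x'$ is a $\lambda(\beta,P)$-extension of~$x$.

\begin{lem}\label{L:split}
Let $P$ be admissible at $\beta$.
\begin{enumerate}
\item For each new $v$, there are a $P$-extension $\beta'$ and a set $P'\supseteq P$, admissible at $\beta'$, with $v\in\lambda(\beta',P')$.
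\item If $k\geq2$, there are a $P$-extension $\beta'$, sets $P',P''\supseteq P$ admissible at $\beta'$, and a number $a\in\lambda(\beta',P'')$ that is new at $x$ and is blocked by $\lambda(\beta',P')$ at $x'$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from Lemma~\ref{L:ext}\,(2). Suppose (2) fails. Let $\BB\succ\beta$ be a complete base with $X$ a $\lambda(\beta,P)$-extension of $x$, and let $C\supseteq P$ be a maximal $n$-clique of $\Phi_k(\BB)$. Suppose that $P''\supseteq P$ is any finite $n$-clique of $\Phi_k(\BB)$ and that $a\in\lambda(\BB,P'')$ is new at $x$. Then $a\in\lambda(\BB,C)$. For otherwise $\lambda(\BB,C)\cup\{a\}$ is not a clique, and finite parts of $\BB$ and $C$ satisfy~(2).

The new numbers in $\lambda(\BB,C)$ are therefore exactly the new numbers in the union of all these sets $\lambda(\BB,P'')$. They can be enumerated from $\BB$ alone. Applying Lemma~\ref{L:ext}\,(3) and restricting to $\beta$, we obtain a $(k-1)$-round reduction. This contradicts the choice of~$k$.
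\end{proof}

\begin{defn}
An \emph{$r$-configuration over $P$} at $\beta$ consists of admissible sets $Q_0,\ldots,Q_r\supseteq P$, together with a set $Y_i$ and numbers $t_i,z_i$ for each $1\leq i\leq r$, such that
\begin{itemize}
\item $Y_i\subseteq Q_j$ whenever $j\neq i$;
\item $t_i\in\lambda(\beta,Y_i)$ and $z_i\in\lambda(\beta,Q_i)$;
\item $\{t_i,z_i\}$ is not listed in $x$.
\end{itemize}
Let $(\mathrm{C}_r)$ be the following statement: whenever $P$ is admissible at $\beta$ and $\lambda(\beta,P)\neq\emp$, there is an $r$-configuration over $P$ at some $P$-extension of $\beta$, with $t_1,\ldots,t_r$ new at~$x$.
\end{defn}

Thus $Q_0$ causes all the $t_i$ to be output, while $Q_i$ includes the causes of all but $t_i$ and rules $t_i$ out. The statement $(\mathrm{C}_0)$ is trivially true, so the next lemma gives the contradiction that proves Theorem~\ref{T:sep}.

\begin{lem}\label{L:tree}
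Suppose $(\mathrm{C}_r)$ holds. Then
\begin{enumerate}
\item $(\mathrm{C}_{r+1})$ holds;
\item $r\neq n$.
\end{enumerate}
\end{lem}

To prove this we grow a tree of configurations. Along each path, we delay listing the sets containing $u$ so that $u$ is never output, although in the limit it can be added. The reduction must then provide a cause for $u$ outside the path. A diagonal argument finds a node at which one cause works for all the successors.

\begin{proof}
One construction serves for both parts. For (1), let $J=\{0,\ldots,r\}$. For (2), assume $r=n$ and let $J=\{1,\ldots,n\}$. Fix $\beta$ and $P$ as in $(\mathrm{C}_{r+1})$; such a pair exists by Lemma~\ref{L:split}\,(1). Let $U$ be the set of old numbers blocked by $\lambda(\beta,P)$ at $x$. Choose a new number $u$, list $\{u\}$, and let $N=\emp$. We add to the definition of a legal extension the requirement that added terms be disjoint from $U$. Every base we reach will then be a $P$-extension of~$\beta$.

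We maintain a finite collection of admissible supersets of $P$, called \emph{leaves}. At the start of stage $s$ they are indexed by $J^s$, and initially the only leaf is $P$. Write $\lambda(L)$ for the value of $\lambda$ on $L$ at the current base. We preserve two conditions:
\begin{itemize}
\item[(I)] for each leaf $L$, the clique $\lambda(L)$ is safe;
\item[(II)] for distinct leaves $L$ and $M$, there are $w\in\lambda(L)$ and $w'\in\lambda(M)$ such that $\{w,w'\}$ is unlisted.
\end{itemize}
By~\eqref{E:persist}, condition (II) survives legal extensions and enlargements of the leaves.

If $L$ is a leaf, then $\lambda(L)$ blocks $u$ and all members of $U$. So an $L$-extension of the current base is legal, lists no set containing $u$, and preserves (I). It also lists no set containing the number $w'$ of (II). This gives the following observation.
\begin{itemize}
\item[($\dagger$)] Suppose $a$ is new before an $L$-extension and old after it. Then $\{a,u\}$ is unlisted after the extension. Moreover, for every other leaf $M$, the clique $\lambda(M)$ blocks $a$ from then on.
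\end{itemize}

\medskip
\noindent\emph{Construction.} Stage $s$ has three steps.

\emph{Step 1.} If $k=1$, do nothing. Otherwise let $(i,y)$ be the $s$th pair with $1\leq i<k$. For each leaf $L$ in turn, make an $L$-extension as in Lemma~\ref{L:split}\,(2). This gives sets $L',L''\supseteq L$ and a number $a_L\in\lambda(L'')$. At the end, by ($\dagger$), no set $\{a_L,u\}$ is listed, and $\lambda(M')$ blocks $a_L$ for all leaves $L$ and $M$, equal or not.

Ask whether some extension of the current base admits $y$ in round $i$ and has a listing that is legal and omits every $\{a_L,u\}$. If so, pass to it, append $y$ in round $i$, and replace each leaf $L$ by $L''$. If not, put every $\{a_L,u\}$ into $N$ and replace each $L$ by $L'$. In either case (I) is preserved.

\emph{Step 2.} For each $\sigma\in J^s$ in turn, apply $(\mathrm{C}_r)$ to the leaf with index $\sigma$. Denote the resulting configuration by $Q^\sigma_j,Y^\sigma_i,t^\sigma_i,z^\sigma_i$. Replace the leaf by the sets $Q^\sigma_j$ for $j\in J$, giving $Q^\sigma_j$ the index $\sigma j$. For $i\neq j$ with $i\geq1$, the pair $\{t^\sigma_i,z^\sigma_i\}$ witnesses (II) for $Q^\sigma_i$ and~$Q^\sigma_j$.

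In the proof of (2) only, also put
\[
E_\sigma=\{t^\sigma_1,\ldots,t^\sigma_n,u\}
\]
into $N$. This set is unlisted, since no set containing $u$ was added. Condition (I) is preserved: $\lambda(Q^\sigma_j)$ blocks $t^\sigma_j$ for each $j\in J$, and for every other leaf $M$, $\lambda(M)$ blocks $t^\sigma_1$ by~($\dagger$).

\emph{Step 3.} Let $D$ be the $s$th finite set that contains $u$ and is disjoint from $U$. For each leaf $L$ in turn, use Lemma~\ref{L:split}\,(1) to enlarge $L$ so that $\lambda(L)$ contains a previously new number $v_L\notin D$. Then list $D$, unless $D\in N$. Each $\{v_L,u\}$ is still unlisted, so (I) holds. Finally, append $\emp$ to the listing and $\#$ to each answer in the base.

\medskip
\noindent\emph{Verification.}
By Step~1 and Lemma~\ref{L:limit}, the limit $\BB$ is a complete base. Call a finite $n$-clique $Y$ of $\Phi_k(\BB)$ a \emph{cause} if $u\in\lambda(\BB,Y)$.

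\begin{claim}\label{C:cause}
There are $\sigma\in J^{<\om}$ and a cause $Y$ such that $Q^\sigma_j\cup Y$ is an $n$-clique of $\Phi_k(\BB)$ for every $j\in J$.
\end{claim}

\begin{proof}
Suppose not, and fix an enumeration of the finite sets. Define a path through $J^{<\om}$ as follows. At a node $\sigma$ of length $s$, if the $s$th finite set $Y$ is a cause, move to a node $\sigma j$ such that $Q^\sigma_j\cup Y$ is not an $n$-clique. Otherwise move to any successor. The sets $Q^\sigma_j$ along this path are increasing, so their union lies in a maximal $n$-clique $C$ of $\Phi_k(\BB)$. By construction $C$ includes no cause. Hence $u$ is not in the maximal clique $F=\lambda(\BB,C)$ of~$X$.

By Lemma~\ref{L:ext}\,(1), $F$ is disjoint from $U$. For every stage, $C$ includes one of the leaves present at the end of that stage. So by (I) and~\eqref{E:safe}, no subset of $F\cup\{u\}$ is ever withheld. By Step~3, every finite subset of $F\cup\{u\}$ containing $u$ is listed. Thus $F\cup\{u\}$ is a clique, a contradiction.
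\end{proof}

Fix $\sigma$ and $Y$ as in the claim, and drop the superscript~$\sigma$.

For (1), consider the end of a stage $s\geq|\sigma|$ so late that all the sets $Q_j\cup Y$ are admissible and $u\in\lambda(Y)$. Let $L$ be a leaf whose index extends $\sigma0$, so that $L\supseteq Q_0$. Keep $Y_i,t_i,z_i$ for $i\leq r$, replace $Q_j$ by $Q_j\cup Y$ for $j\leq r$, and put
\[
Q_{r+1}=L,\qquad Y_{r+1}=Y,\qquad t_{r+1}=u,\qquad z_{r+1}=v_L.
\]
For $i\leq r$ we have $Y_i\subseteq Q_0\subseteq L$, and $\{t_i,z_i\}$ is still unlisted by~\eqref{E:persist}. The pair $\{u,v_L\}$ is unlisted by Step~3. We therefore have an $(r+1)$-configuration over $P$ at a $P$-extension of $\beta$, and all its numbers $t_i$ are new at $x$. This proves $(\mathrm{C}_{r+1})$.

For (2), consider the $n+1$ sets $Y_1,\ldots,Y_n,Y$. The union of any $n$ of them is an $n$-clique of $\Phi_k(\BB)$. Indeed, it lies in $Q_0$ if $Y$ is omitted, and in $Q_i\cup Y$ if $Y_i$ is omitted. Let $R$ be the union of all $n+1$ sets. A subset of $R$ with at most $n$ elements is covered by $n$ of them, so $R$ is itself an $n$-clique. Hence $\lambda(\BB,R)$ is an $(n+1)$-clique of $X$. It includes $E_\sigma$, which has at most $n+1$ elements and must therefore be listed. But $E_\sigma$ was withheld. This contradiction proves~(2).
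\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The reductions are given by Propositions~\ref{P:equiv} and~\ref{P:chain}. Suppose some problem in the chain were generalized Weihrauch reducible to an earlier one. By those propositions and transitivity, we would have $\GEN\leq_\gW\MC_\infty$ or $\MC_{n+1}\leq_\gW\MC_n$ for some finite $n$. Theorems~\ref{T:gen} and~\ref{T:sep} exclude both, relative to any oracle.
\end{proof}

Together, our two theorems give the exact cost of moving up the chain.

\begin{cor}
Let $\mathsf{Q}$ precede $\mathsf{P}$ in the chain of Theorem~\ref{T:main}. Then $\mathsf{P}$ can be solved uniformly by one application of $\mathsf{Q}$ followed by two Turing functionals, at least one of which produces a solution. It cannot be solved uniformly with a single output, however many applications of $\mathsf{Q}$ are made in finitely many rounds.
\end{cor}

\begin{proof}
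For the first part, combine Theorem~\ref{T:two} with $\mathsf{P}\leq_\W\GEN$ and $\DIP{2}\leq_\W\mathsf{Q}$. The second part follows from Theorem~\ref{T:main}, since countably many instances $X_j$ of $\MC_n$ can be merged into one. To do so, list the finite sets $E$ of pairs such that each $\{v:\langle j,v\rangle\in E\}$ is an $n$-clique of $X_j$. The columns of a maximal $n$-clique of this listing are maximal $n$-cliques of the~$X_j$. A functional with a $1$-generic oracle likewise handles countably many instances at once, though this is not needed since $\mathsf{Q}\neq\GEN$.
\end{proof}

\section{Questions}

The instances built in Section~\ref{S:sep} depend on the reduction being defeated, and we have not made them computable. For a single application of $\FIP$, Cintioli~\cite[Theorem~1]{CinW} proved a separation of a different kind: there is no computable instance from all of whose solutions one functional produces a $1$-generic set. We leave open the corresponding refinement of Theorem~\ref{T:sep}.

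\begin{quest}
Is there a computable instance of $\DIP{n+1}$ for which no single functional produces a solution from every solution to some computable instance of $\DIP{n}$?
\end{quest}

\noindent By Theorem~\ref{T:two}, the answer is negative if two functionals are allowed.

\end{document}
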